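\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ep}{\varepsilon}
\newcommand{\eL}{\mathcal L}
\newcommand{\U}{\mathbb U}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Large exponential sums on the minor arcs]{Large exponential sums with
multiplicative coefficients on the minor arcs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2026 Granville and Lamzouri showed that if $f$ is a $1$-bounded
multiplicative function and $\alpha$ is on a minor arc, then
$\sum_{n\leq x}f(n)e(n\alpha)$ can reach the Montgomery--Vaughan bound
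$x/\log x$ only through the integers with a prime factor of size about $x$.
We give a short, elementary and self-contained proof of their theorem. It
treats all denominators together, by one application of the Cauchy--Schwarz
inequality with Selberg's majorant for the primes. It also widens the range of
the theorem, removes a factor $\sqrt{\log M}$ from the error term for large
denominators, and gives the logarithmically weighted version by partial
summation.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}

Write $\U:=\{z\in\mathbb C:|z|\leq 1\}$ and $e(\theta):=\exp(2\pi i\theta)$.
This paper concerns the sums
\begin{equation}\label{Eq:Sum}
\sum_{n\leq x}f(n)e(n\alpha),
\end{equation}
in which $f:\N\to\U$ is multiplicative and $x$ is large. Their size depends on
the rational approximations to $\alpha$, and we assume throughout that
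\begin{equation}\label{Eq:Approx}
\Big|\alpha-\frac aq\Big|\leq\frac1{q^2}
\quad\text{with }(a,q)=1\text{ and }1\leq q\leq x .
\end{equation}
Our bounds are expressed in terms of
\begin{equation}\label{Eq:Q}
Q:=\min\Big\{q,\ \frac xq,\ \eL(x)\Big\},
\quad\text{where }\eL(x):=\exp\big(\sqrt{\log x\log\log x}\big).
\end{equation}

\subsection{Earlier bounds for the sums in \eqref{Eq:Sum}}
Fix $\ep>0$. It follows from work of Montgomery and Vaughan
\cite[Corollary 1]{MV77} that \eqref{Eq:Sum} is $\ll x/\log x$ on the
\emph{minor arcs}
\begin{equation}\label{Eq:Minor}
(\log x)^{2+\ep}\leq q\leq \frac{x}{(\log x)^{2+\ep}} .
\end{equation}
They also showed that this size is attained for suitable values of $f(p)$ with
$x/2<p\leq x$. The dependence of their bound on $q$ was refined by Bachman
\cite{Ba03}, La Bret\`eche and Granville \cite{BG22} and Robles \cite{Ro26a}.
Recently Robles \cite{Ro26b} and Gou \cite{Go26} independently established the
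conjectured bound $\ll x/\log x+x/\sqrt q$. All of these bounds allow a term
$O(x/\log x)$, and one has to go below that level to decide \emph{which} $f$
make the sum large on a minor arc.

\subsection{Large sums on the minor arcs}
This was achieved by Granville and Lamzouri \cite{GL26}. Define $E(M)$ by
\begin{equation}\label{Eq:E}
\sum_{n\leq x}f(n)e(n\alpha)
=\sum_{m\leq M}f(m)\sum_{x/M<p\leq x/m}f(p)e(mp\alpha)+E(M).
\end{equation}
Their main theorem on the minor arcs, \cite[Theorem 1.1]{GL26}, makes two
assertions, for fixed $\ep\in(0,\frac1{10})$, integers $M\geq2$ and
$|\alpha-a/q|\leq 1/(qx)$:
\begin{itemize}
\item[(i)] $E(M)\ll x/(\sqrt M\log x)$ when
$(\log x)^{2+\ep}\leq q\leq x^{1-\ep}$ and
\[
M\ll\min\Big\{\frac{q^{1-\ep/4}}{(\log x)^2},\ \eL(x)^{1/2-\ep}\Big\};
\]
\item[(ii)] $E(M)\ll x\sqrt{\log M}/(\sqrt M\log x)$ when
$x^{1-\ep}\leq q\leq x/(\log x)^{3+\ep}$ and
\[
M\ll\min\Big\{\frac{\sqrt{x/q}}{\log x},\
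\frac{x}{q\log(2x/q)(\log x)^3},\ \eL(x)^{1-\ep}\Big\}.
\]
\end{itemize}
Our purpose is to give a simple proof of the following statement, which
contains both (i) and (ii), as we check in section \ref{Sec:Calc}.

\begin{theorem}\label{Thm:Main}
Let $\ep\in(0,\frac1{10})$ be fixed, and assume \eqref{Eq:Approx}. Uniformly for
multiplicative $f:\N\to\U$ and $2\leq M\ll Q^{1-\ep}/(\log x)^2$, we have
\[
E(M)\ll\frac{x}{\sqrt M\log x}.
\]
\end{theorem}

Thus the factor $\sqrt{\log M}$ in (ii) is unnecessary, and the whole range
\eqref{Eq:Minor} is covered. The description of the large sums in
\cite[Corollary 1.1]{GL26} extends to this range, with a better dependence
on $c$.

\begin{corollary}\label{Cor:Main}
Let $\ep\in(0,\frac1{10})$ and $c\in(0,1)$, let $x$ be large in terms of both,
and assume \eqref{Eq:Approx} and \eqref{Eq:Minor}. If \eqref{Eq:Sum} has
absolute value at least $cx/\log x$, then
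\[
\Big|\sum_{z<p\leq 2z}f(p)e(hp\alpha)\Big|\gg\frac{c}{\log(2/c)}\,\frac z{\log z}
\]
for some integer $1\leq h\ll c^{-2}$ and some $z$ with $c^2x\ll z\leq x/(2h)$.
The implied constants depend only on $\ep$.
\end{corollary}

\subsection{Sums over smooth numbers}
Denote by $P^+(n)$ the greatest prime dividing $n$, and put $P^+(1)=1$. When
$M\leq\sqrt x$, the error $E(M)$ is the part of \eqref{Eq:Sum} with
$P^+(n)\leq x/M$. So Theorem \ref{Thm:Main} will follow at once from our next
result.

\begin{theorem}\label{Thm:Smooth}
Let $\eta\in(0,\frac14)$ be fixed. Assume \eqref{Eq:Approx}, and that
$Q\geq\log x$. Uniformly for multiplicative $f:\N\to\U$ and $2\leq y\leq x$, we
have
\begin{equation}\label{Eq:Smooth}
\sum_{\substack{n\leq x\\ P^+(n)\leq y}}f(n)e(n\alpha)
\ll\frac{\sqrt{xy}}{\log y}+\frac{x}{Q^{1/2-\eta}} .
\end{equation}
\end{theorem}

The first term cannot be reduced in general, by
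\cite[Proposition 1.1]{GL26}. For small $q$ the bound in
\cite[Theorem 1.2]{GL26} is stronger than \eqref{Eq:Smooth}, since it reflects
the density of the smooth numbers. We neither reprove that bound nor need it.

\subsection{Logarithmically weighted sums on the minor arcs}
Partial summation gives a slight extension of \cite[Theorem 1.3]{GL26}, which
has a separate proof in section 5 of that paper.

\begin{theorem}\label{Thm:Log}
Let $\ep\in(0,\frac1{10})$ be fixed, and assume \eqref{Eq:Approx} with
$(\log x)^{2+\ep}\leq q\leq\sqrt x$. Uniformly for multiplicative $f:\N\to\U$
and $(\log\log x)^2\leq M\leq(\log\log x)^3$, we have
\[
\sum_{q^2<n\leq x}\frac{f(n)}n e(n\alpha)
=\sum_{m\leq M}\frac{f(m)}m\sum_{q^2<p\leq x/m}\frac{f(p)}p e(mp\alpha)+O(1).
\]
\end{theorem}

\subsection{The method and its sources}
The proof of (i) and (ii) in \cite{GL26}, the only earlier one that we know,
consists of four arguments. The integers with
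$P^+(n)\leq x/\min\{q,\sqrt{x/q}\}$ are handled by Theorem 1.2 there if
$q\leq\eL(x)$, and by Proposition 3.1 there otherwise. The former rests on
estimates of Hildebrand, Hildebrand--Tenenbaum and La Bret\`eche--Tenenbaum for
smooth numbers, on Harper's theorem for smooth numbers in progressions, and on
Huxley's theorem for primes in short intervals. The remaining integers are
handled by the Brun--Titchmarsh theorem and Ramanujan sums in case (i), and by a
sieve bound for prime pairs in case (ii).

We keep the outline of just one of these arguments, that of
\cite[Proposition 3.1]{GL26}, which goes back to La Bret\`eche \cite{Br98} and
to \cite{BG22}. One writes $n=mp$ with $p=P^+(n)$, applies the Cauchy--Schwarz
inequality in $p$, and extends the sum from primes to integers. After the square
is expanded, the conditions $P^+(m)<p\leq x/m$ merely confine the new variable
to an interval. The passage to all integers, however, costs a factor
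$\sqrt{\log x}$, which is too much for (i) and (ii).

We avoid this loss by weighting the integers with Selberg's majorant for the
primes. This is the \emph{enveloping sieve} of Ramar\'e \cite{Ra95} and of
Ramar\'e and Ruzsa \cite{RR01}; see also Green and Tao
\cite[Proposition 3.1]{GT06}. Its Fourier expansion, Lemma \ref{Lem:Sieve}
below, is known from those papers, and its use after the Cauchy--Schwarz
inequality is a familiar device. Our contribution is Lemma \ref{Lem:Key}, which
shows that with this weight one argument works for every $q$ and every
$p>\eL(x)$, so that the other three can be dropped. The quantity
$s(1+x|\beta|)$ in its proof also governs the bounds in
\cite{BG22,Ro26b}. Mean squares over primes with variable cut-offs are bounded
in \cite{Ro26a} as well, there by the Brun--Titchmarsh and Carleson--Hunt
theorems.

We take for granted only Dirichlet's approximation theorem, the estimates of
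Chebyshev and Mertens, the divisor bound, and the basic properties of Ramanujan
sums.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calculations for the introduction: deducing (i) and (ii)}
\label{Sec:Calc}

Since $q\leq x$, the condition $|\alpha-a/q|\leq1/(qx)$ implies
\eqref{Eq:Approx}. We may therefore apply Theorem \ref{Thm:Main}, with $\ep/4$
in place of $\ep$, once we know that
\begin{equation}\label{Eq:MRange}
M\ll Q^{1-\ep/4}/(\log x)^2 .
\end{equation}
If $Q=\eL(x)$, this follows from $M\ll\eL(x)^{1-\ep}$, which holds in both
cases. Otherwise, as $\eL(x)<x^\ep$ for large $x$, we have $Q=q$ in case (i) and
$Q=x/q$ in case (ii). In case (i), \eqref{Eq:MRange} is then a hypothesis. In
case (ii) we have $\log x\leq Q^{1/3}$, so that
$M\ll Q^{1/2}/\log x\leq Q^{5/6}/(\log x)^2$, and \eqref{Eq:MRange} holds again.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
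\section{Bounding the sum over smooth numbers}

In this section $\eta\in(0,\frac14)$ is fixed, implied constants may depend on
$\eta$, and $\eL=\eL(x)$. We write $\|\theta\|$ for the distance from $\theta$
to $\mathbb Z$, and $\omega(d)$ for the number of primes dividing $d$.

\subsection{Two auxiliary results}
Both lemmas here are known, and we include their short proofs. The first is an
instance of Rankin's method.

\begin{lemma}\label{Lem:Rankin}
There are $\ll x/\eL^{1/2-\eta}$ integers $n\leq x$ with $P^+(n)\leq\eL$.
\end{lemma}

\begin{proof}
Put $u=\log x/\log\eL=\sqrt{\log x/\log\log x}$ and
$\sigma=\log u/\log\eL=o(1)$. By convexity,
$p^\sigma\leq1+u\log p/\log\eL$ for $p\leq\eL$. Hence
$\sum_{p\leq\eL}p^{\sigma-1}\ll\log\log\eL+u\ll u$ by Mertens' estimates. The
number in question is therefore at most
\[
\sum_{P^+(n)\leq\eL}\Big(\frac xn\Big)^{1-\sigma}
=x^{1-\sigma}\prod_{p\leq\eL}(1-p^{\sigma-1})^{-1}
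\leq x\exp(-u\log u+O(u))=\frac x{\eL^{1/2+o(1)}}. \qedhere
\]
\end{proof}

The second describes Selberg's majorant in terms of the Ramanujan sums
\[
c_d(k):=\sum_{\substack{b\bmod d\\ (b,d)=1}}e(bk/d).
\]
These are real and multiplicative in $d$, and $c_p(k)$ equals $p-1$ if $p\mid k$
and $-1$ otherwise.

\begin{lemma}\label{Lem:Sieve}
Let $R>1$. There is a function $\nu:\mathbb Z\to[0,\infty)$ with $\nu(p)=1$ for
all primes $p>R$, such that
\[
\nu(k)=\sum_{d\leq R^2}w_d\,c_d(k)
\quad\text{with}\quad
|w_d|\leq\frac{3^{\omega(d)}}{\phi(d)\log R}.
\]
\end{lemma}

\begin{proof}
Let $G=\sum_{r\leq R}\mu^2(r)/\phi(r)$. This is the sum of $1/n$ over all $n$
with $\prod_{p\mid n}p\leq R$, so $G\geq\log R$. Define
\[
\nu(k):=\bigg(\frac1G\sum_{r\leq R}\frac{\mu(r)}{\phi(r)}c_r(k)\bigg)^2 .
\]
If $p>R$ then $c_r(p)=\mu(r)$ for all $r\leq R$, and so $\nu(p)=1$.

Now expand the square. Since $c_p(k)^2=(p-1)+(p-2)c_p(k)$, for squarefree $r$
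and $r'$ we have
\[
c_r(k)c_{r'}(k)
=\sum_{t\mid(r,r')}\Big(\phi(t)\prod_{p\mid (r,r')/t}(p-2)\Big)c_{[r,r']/t}(k).
\]
The coefficient in brackets lies between $0$ and $\phi((r,r'))$. After division
by $\phi(r)\phi(r')$ it is thus at most
$1/\phi([r,r'])=1/(\phi(t)\phi(d))$, where $d=[r,r']/t\leq R^2$. Given $d$ and
$t$, there are at most $3^{\omega(d)}$ pairs $r,r'$, because $[r/t,r'/t]=d$.
Summing over the squarefree $t\leq R$ gives
$|w_d|\leq 3^{\omega(d)}/(\phi(d)G)$.
\end{proof}

\subsection{Exponential sums weighted by the majorant}
The next lemma is the only place where we use the approximation
\eqref{Eq:Approx}.

\begin{lemma}\label{Lem:Key}
Assume \eqref{Eq:Approx}. Let $\eL\leq P\leq x$, put $N=x/P$ and
$D=P^{\eta/5}$, and let $\nu$ be given by Lemma \ref{Lem:Sieve} with
$R=\sqrt D$. Then
\[
\Sigma:=\sum_{0\leq h\leq N}\max_I\Big|\sum_{k\in I}\nu(k)e(hk\alpha)\Big|
\ll\frac1{\log P}\Big(P+\frac x{Q^{1-\eta}}\Big),
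\]
where the maximum is over the intervals $I\subset(P,2P]$.
\end{lemma}

\begin{proof}
Inserting the expansion of $\nu$ and summing the geometric series in $k$, we get
\begin{equation}\label{Eq:Triple}
\Sigma\log P\ll\sum_{d\leq D}\frac{3^{\omega(d)}}{\phi(d)}
\sum_{\substack{b\bmod d\\(b,d)=1}}\ \sum_{0\leq h\leq N}
\min\Big(P,\frac1{\|h\alpha+b/d\|}\Big).
\end{equation}
By Dirichlet's theorem we can write
\[
\alpha=\frac\ell s+\beta\quad\text{with }(\ell,s)=1,\quad 1\leq s\leq2ND
\quad\text{and}\quad|\beta|\leq\frac1{2NDs}.
\]
If $s<q/2$ then $sa/q$ is not an integer, so \eqref{Eq:Approx} gives
$s|\beta|=|s\alpha-\ell|\geq1/q-s/q^2\geq1/(2q)$. Whatever the size of $s$, it
follows that
\begin{equation}\label{Eq:Height}
s(1+x|\beta|)\geq\tfrac12\min\{q,x/q\}\geq Q/2 .
\end{equation}
In each term of \eqref{Eq:Triple} we have $h\alpha+b/d=\theta+h\beta$, where
$\theta:=h\ell/s+b/d$ is a multiple of $1/(sd)$, and $|h\beta|\leq1/(2sd)$.

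\smallskip
\emph{The terms with $\theta\notin\mathbb Z$.}
Here $\|\theta+h\beta\|\geq\|\theta\|/2$. Fix $b$ and $d$. As $h$ runs over $s$
consecutive integers, the values of $\theta$ are distinct modulo $1$. So these
terms of the sum over $h$ total
\[
\ll\Big(\frac Ns+1\Big)\sum_{1\leq j\leq sd}\frac{sd}j\ll ND^2\log x\ll ND^3,
\]
where we used $D\geq\eL^{\eta/5}\gg\log x$. Since
$\sum_{d\leq D}3^{\omega(d)}\ll D^2$ and $P\geq\eL\geq Q$, their contribution to
the right side of \eqref{Eq:Triple} is
\[
\ll ND^5=\frac x{P^{1-\eta}}\leq\frac x{Q^{1-\eta}} .
\]

\smallskip
\emph{The terms with $\theta\in\mathbb Z$.}
Here $\|\theta+h\beta\|=h|\beta|$, and $b/d\equiv-h\ell/s\pmod 1$ is determined
by $h$. In particular $d=s/(h,s)$, so $d$ divides $s$ and $h$ is a multiple of
$s/d$. The term $h=0$ has $d=1$ and contributes $P$. For a given $d\mid s$,
monotonicity shows that
\[
\sum_{\substack{1\leq h\leq N\\ (s/d)\mid h}}\min\Big(P,\frac1{h|\beta|}\Big)
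\leq\frac ds\int_0^N\min\Big(P,\frac1{v|\beta|}\Big)\,dv
\ll\frac ds\cdot\frac x{(1+x|\beta|)^{1-\eta}},
\]
because the integral equals $x$ if $x|\beta|\leq1$, and
$(1+\log(x|\beta|))/|\beta|$ otherwise. The divisor bound gives
$\sum_{d\mid s}3^{\omega(d)}d/\phi(d)\leq\sum_{d\mid s}6^{\omega(d)}\ll s^\eta$.
Hence, by \eqref{Eq:Height}, the terms with $h\geq1$ contribute
\[
\ll\frac x{\big(s(1+x|\beta|)\big)^{1-\eta}}\ll\frac x{Q^{1-\eta}} . \qedhere
\]
\end{proof}

\subsection{A bilinear estimate: Proof of Theorem \ref{Thm:Smooth}}

\begin{proposition}\label{Pro:Bilinear}
Assume \eqref{Eq:Approx}, and that $Q\geq\log x$. Let $g:\N\to\U$ be any
function, and for each $m\geq1$ let $I_m\subset(0,x/m]$ be an interval, possibly
empty. Then for $2\leq y\leq x$ we have
\[
\sum_{\eL<p\leq y}\Big|\sum_{m:\ p\in I_m}g(m)e(mp\alpha)\Big|
\ll\frac{\sqrt{xy}}{\log y}+\frac x{Q^{1/2-\eta}} .
\]
\end{proposition}

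\begin{proof}
Put $F(k)=\sum_{m:\,k\in I_m}g(m)e(mk\alpha)$, and let $P$, $N$, $\nu$ and
$\Sigma$ be as in Lemma \ref{Lem:Key}. If $k>P$ then only $m\leq N$ occur in
$F(k)$. Therefore
\[
\sum_{P<k\leq2P}\nu(k)|F(k)|^2
=\sum_{m,m'\leq N}g(m)\overline{g(m')}
\sum_{\substack{P<k\leq2P\\ k\in I_m\cap I_{m'}}}\nu(k)e((m-m')k\alpha)
\leq2N\Sigma,
\]
since the inner sum is over an interval, $\nu$ is real, and each value of
$|m-m'|$ occurs at most $2N$ times. Now $\nu\geq0$, and $\nu(p)=1$ for the
$O(P/\log P)$ primes in $(P,2P]$. So the Cauchy--Schwarz inequality and Lemma
\ref{Lem:Key} give
\[
\sum_{P<p\leq2P}|F(p)|\ll\Big(\frac{PN\Sigma}{\log P}\Big)^{1/2}
\ll\frac{\sqrt{xP}}{\log P}+\frac x{Q^{(1-\eta)/2}\log P}.
\]
We sum this over $P=2^j\eL<y$ with $j\geq0$. The first terms grow geometrically,
and so total $\ll\sqrt{xy}/\log y$. For the second terms we use
$\sum_P1/\log P\ll\log\log x\ll Q^{\eta/2}$.
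\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Smooth}]
Discard the $n\leq x$ with $P^+(n)\leq\eL$ or $P^+(n)^2\mid n$. By Lemma
\ref{Lem:Rankin}, their number is
\begin{equation}\label{Eq:Discard}
\ll\frac x{\eL^{1/2-\eta}}+\sum_{p>\eL}\frac x{p^2}\ll\frac x{Q^{1/2-\eta}} .
\end{equation}
The other $n$ in \eqref{Eq:Smooth} are precisely the products $mp$ with
$\eL<p\leq y$ and $P^+(m)<p\leq x/m$. Each arises once in this way, and
$f(mp)=f(m)f(p)$. The theorem now follows from Proposition \ref{Pro:Bilinear}
with $g=f$ and $I_m=(P^+(m),x/m]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large sums on the minor arcs: The unweighted case}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
As $x$ is large, the hypothesis on $M$ implies that $Q\geq\log x$ and
$M\leq\sqrt x$. An integer $n\leq x$ with a prime factor $p>x/M$ is then
uniquely of the form $mp$ with $m<M<p$, and $f(n)=f(m)f(p)$. These integers make
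up the double sum in \eqref{Eq:E}. Theorem \ref{Thm:Smooth}, with
$y=x/M\geq\sqrt x$ and $\eta=\ep/2$, therefore gives
\[
E(M)=\sum_{\substack{n\leq x\\ P^+(n)\leq x/M}}f(n)e(n\alpha)
\ll\frac x{\sqrt M\log x}+\frac x{Q^{(1-\ep)/2}}
\ll\frac x{\sqrt M\log x}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Main}]
Take $M=C/c^2$, where $C\geq2$ depends only on $\ep$. By \eqref{Eq:Minor} we
have $M\leq Q^{1-\ep/4}/(\log x)^2$ for large $x$, so Theorem \ref{Thm:Main}
applies with $\ep/4$ in place of $\ep$.

For $m\leq M$, let $y_m$ be the number of the form $x/(2^jm)$, with $j\geq0$,
that lies in $(x/(2M),x/M]$. Apply Proposition \ref{Pro:Bilinear} with $g=f$,
$y=x/M$ and $\eta=\ep/8$, taking $I_m=(y_m,x/M]$ for $m\leq M$ and $I_m$ empty
otherwise. It shows that lowering the limit $x/M$ in \eqref{Eq:E} to $y_m$
changes the double sum by $O(x/(\sqrt M\log x))$. If $C$ is large enough, we
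deduce that
\[
\frac{cx}{2\log x}\leq\sum_{m\leq M}\Big|\sum_{y_m<p\leq x/m}f(p)e(mp\alpha)\Big|.
\]
Each $(y_m,x/m]$ is a disjoint union of intervals $(z,2z]$ with
$x/(2M)<z\leq x/(2m)$, and these $z$ have sum at most $x/m$. Let $\kappa$ be the
largest value of
\[
\frac{\log z}z\Big|\sum_{z<p\leq2z}f(p)e(mp\alpha)\Big|
\]
over all such pairs $m,z$. Then $c\ll\kappa\sum_{m\leq M}1/m\ll\kappa\log(2/c)$,
and we take $h,z$ to be a pair at which $\kappa$ is attained.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large sums on the minor arcs: The logarithmic case}

\begin{proof}[Proof of Theorem \ref{Thm:Log}]
Take $\eta=\ep/8$, so that $q^{1/2-\eta}\geq\log x$. For $q^2\leq t\leq x$ put
\[
A(t):=\sum_{\substack{n\leq t\\ n>MP^+(n)}}f(n)e(n\alpha).
\]
With $t$ in place of $x$, the quantity $Q$ in \eqref{Eq:Q} becomes
$\min\{q,\eL(t)\}\geq\log t$. We discard the integers counted in
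\eqref{Eq:Discard}, and apply Proposition \ref{Pro:Bilinear} with $g=f$ and
$y=t/M\geq\sqrt t$, taking $I_m=(P^+(m),t/m]$ for $m>M$ and $I_m$ empty
otherwise. This gives
\[
A(t)\ll\frac t{\sqrt M\log t}+\frac t{q^{1/2-\eta}}+\frac t{\eL(t)^{1/2-\eta}} .
\]
By partial summation,
\[
\sum_{\substack{q^2<n\leq x\\ n>MP^+(n)}}\frac{f(n)}ne(n\alpha)
\ll1+\int_{q^2}^x\frac{|A(t)|}{t^2}\,dt
\ll1+\frac{\log\log x}{\sqrt M}+\frac{\log x}{q^{1/2-\eta}}\ll1 .
\]
The other $n\in(q^2,x]$ are the products $mp$ with $m\leq M$ and
$q^2/m<p\leq x/m$. Here $p>M$, so the representation is unique and
$f(n)=f(m)f(p)$. The terms with $p>q^2$ form the main term of the theorem. By
Mertens' estimate, the rest contribute
\[
\ll\sum_{m\leq M}\frac1m\sum_{q^2/M<p\leq q^2}\frac1p
\ll\frac{(\log M)^2}{\log q}\ll1. \qedhere
\]
\end{proof}

\end{document}
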